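\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{definition}[Theorem]{Definition}
\newcommand{\proof}{\noindent{\it Proof}. }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\BUC}{{\rm BUC}}
\newcommand{\loc}{{\rm loc}}

\begin{document}

\title{A continuous solution operator for the heat flow of biharmonic maps with arbitrary measurable initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang solved the extrinsic and intrinsic heat flows of biharmonic maps from $\R^n$ to a closed manifold for initial maps of small BMO norm. We extend his solution operator to all measurable initial maps, for every $n$ and every closed connected target. The solutions are global and smooth for positive time. They obey the same scale-invariant bound as in the small data theory, and they depend continuously on $L^q$ perturbations of the data for every $q<\infty$. No solution operator has the corresponding continuity for $q=\infty$, and uniqueness without smallness of the solution fails for every initial map.
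\end{abstract}

\section{Introduction}

Let $n\ge1$, and let $N\subset\R^l$ be a smooth compact connected submanifold without boundary, of dimension $m\ge1$. Write $\Pi$ for the nearest point projection onto $N$. For $p\in N$, $P(p)=D\Pi(p)$ is the orthogonal projection onto $T_pN$. Extrinsic and intrinsic biharmonic maps are the critical points of
$$\frac12\int|\Delta u|^2\qquad\text{and}\qquad
\frac12\int|P(u)\Delta u|^2=\frac12\int\big(|\Delta u|^2-L(u,\nabla u)\big),$$
where $L(p,\xi)=|\sum_iD^2\Pi(p)(\xi_i,\xi_i)|^2$. Put
$\mathcal B[u]=\frac12\big(L_p(u,\nabla u)-\nabla\cdot L_\xi(u,\nabla u)\big)$.
The Cauchy problem for the two gradient flows reads
\begin{equation}\label{flow}
\partial_tu=-P(u)\big(\Delta^2u-\kappa\mathcal B[u]\big)\ \text{ in }\R^n\times(0,\infty),\qquad u|_{t=0}=u_0,
\end{equation}
with $\kappa=0$ in the extrinsic case and $\kappa=1$ in the intrinsic case. All results below hold for both values of $\kappa$.

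For data of finite energy, global smooth solutions in dimensions $n\le4$ were obtained by Lamm \cite{L1,L2} under energy or curvature assumptions. Global weak solutions of the extrinsic flow are due to Gastel \cite{G} and Wang \cite{W1} for $n=4$, and to Moser \cite{Mo} for $n\le8$. Classical solutions can blow up in finite time \cite{LY}.

Following Koch--Tataru \cite{KT} and Koch--Lamm \cite{KL}, Wang \cite{W} asked how large a class of rough data can be admitted in (\ref{flow}), and solved the problem for data that are small in BMO. Huang--Wang \cite{HW} extended this to polyharmonic maps. Further uniqueness theorems were proved by Hineman--Huang--Wang \cite{HHW} and Lamm--Schneider \cite{LS}. The purpose of this paper is to remove the smallness assumption from Wang's existence theorem, while keeping both his estimate and continuous dependence on the data.

We first fix the spaces. Let $\mathcal M$ be the set of measurable maps $\R^n\to N$, modulo null sets. Let $f_{x,r}$ be the average of $f$ on $B_r(x)$. For $0<R\le\infty$ set
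$$\omega(f,r)=\sup_{x\in\R^n}\frac1{|B_r|}\int_{B_r(x)}|f-f_{x,r}|,\qquad
[f]_{\BMO_R}=\sup_{0<r\le R}\omega(f,r).$$
For $0<T\le\infty$, the space $X_T$ of \cite{W} has the norm $\|u\|_{X_T}=\|u\|_{L^\infty}+[u]_{X_T}$, where
\begin{align*}
[u]_{X_T}&=\Theta_T(u)+\sum_{i=1}^2\ \sup_{x\in\R^n,\ r^4\le T}\Big(r^{-n}\int_0^{r^4}\!\!\int_{B_r(x)}|\nabla^iu|^{4/i}\Big)^{i/4},\\
\Theta_T(u)&=\sup_{0<t\le T}\ \sum_{i=1}^2t^{i/4}\|\nabla^iu(t)\|_{L^\infty(\R^n)}.
\end{align*}
We abbreviate $\BMO=\BMO_\infty$ and $X=X_\infty$.

\begin{definition}
A solution on $(0,T]$ with datum $u_0\in\mathcal M$ is a smooth map $u:\R^n\times(0,T]\to N$ that belongs to $X_T$, satisfies the equation in (\ref{flow}), and has $u(t)\to u_0$ in $L^1_\loc$ as $t\downarrow0$. It is global if $T=\infty$. We say that solutions $u_j$ converge locally to $u$ if $u_j\to u$ in $C^\infty_\loc(\R^n\times(0,\infty))$ and
\begin{equation}\label{conv}
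\sup_{0<t\le T}\|u_j(t)-u(t)\|_{L^q(B)}\to0
\end{equation}
for all $T<\infty$, all $1\le q<\infty$ and all balls $B$.
\end{definition}

Since $N$ is bounded, it suffices to check (\ref{conv}) for $q=1$. Wang proved that if $[u_0]_{\BMO_R}$ is small, then there is exactly one solution on $(0,R^4]$ with small $[u]_{X_{R^4}}$. We call it the {\it small solution}. Our main theorem is the following.

\begin{Theorem}\label{main}
There are constants $\epsilon,C>0$, depending only on $n$ and $N$, and a map $\mathcal S:\mathcal M\to X$ with the following properties.
\begin{itemize}
\item[(i)] For every $u_0\in\mathcal M$, $\mathcal Su_0$ is a global solution with datum $u_0$, and
$$[\mathcal Su_0]_X\le C[u_0]_{\BMO}.$$
\item[(ii)] If $[u_0]_{\BMO}\le\epsilon$, then $\mathcal Su_0$ is the small solution.
\item[(iii)] If $u_{0,j},u_0\in\mathcal M$ and $\|u_{0,j}-u_0\|_{L^q(\R^n)}\to0$ for some $1\le q<\infty$, then $\mathcal Su_{0,j}$ converges locally to $\mathcal Su_0$.
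\end{itemize}
\end{Theorem}

If one gives up agreement with the small solutions, then continuity holds even for $L^1_\loc$ convergence of the data, and there is a large family of solution operators.

\begin{Theorem}\label{many}
To each $(p,u_0,\delta)\in N\times\mathcal M\times(0,1]$ one can assign a global solution $u$ with datum $u_0$ such that
$$[u]_X\le C(n,N),\quad \Theta_\infty(u)\le\delta,\quad \lim_{T\downarrow0}\Theta_T(u)=0,\quad |u-p|\le\delta\ \text{ for }t\ge\delta.$$
The assignment is continuous, with the $L^1_\loc$ topology on $\mathcal M$ and local convergence of solutions. For fixed $u_0$, $\delta$, $x_0\in\R^n$ and $t_0>0$, the map $p\mapsto u(x_0,t_0)$ is onto $N$. In particular, every datum has a continuum of solutions in $X$.
\end{Theorem}

The continuity statements are sharp in the following sense.

\begin{Theorem}\label{sharp}
Let $0<T<\infty$, and let $\mathcal S$ be any map that assigns to each $u_0\in\mathcal M$ a solution on $(0,T]$ with datum $u_0$.
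\begin{itemize}
\item[(i)] $\mathcal S$ is not continuous from $L^\infty(\R^n)$ to $L^\infty(B_2\times(0,T])$.
\item[(ii)] If $\mathcal S$ sends constant data to constant solutions, then $u_0\mapsto\mathcal Su_0(0,T)$ is not continuous for the $L^1_\loc$ topology, even on $\mathbb Z^n$-periodic data.
\end{itemize}
\end{Theorem}

Thus Theorem \ref{main}(iii) becomes false if $q=\infty$ is used in its hypothesis and in (\ref{conv}). It also becomes false if $L^q(\R^n)$ is replaced by $L^q_\loc$.

Smallness also disappears from the local existence theorem of \cite{W}. For all $u_0\in\mathcal M$ and $R>0$ there is a solution with $[u]_{X_{R^4}}\le C[u_0]_{\BMO_R}$: take the small solution if $[u_0]_{\BMO_R}\le\epsilon$, and $\mathcal Su_0$ otherwise. The uniqueness theorem of \cite{LS} assumes that scale-invariant, time-weighted $L^s$ and $L^{s/2}$ norms of $\nabla u$ and $\nabla^2u$ vanish at $t=0$, where $n<s<\infty$. By Theorem \ref{many}, its endpoint $s=\infty$ fails even for constant data.

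For large smooth data, $\mathcal Su_0$ need not be the classical solution. This cannot be avoided: for $N=S^1$ the map $e^{ix_1}$ is stationary and does not belong to $X$. We do not claim that $\mathcal S$ has the semigroup property.

The proof starts from a well-behaved solution and repeatedly adds a small, very fast oscillation to its initial value. The flow erases each oscillation almost at once, so the solution hardly changes at later times. At a typical point $x$, the successive initial values perform a random walk on $N$ that converges to $u_0(x)$. A bounded Lyapunov function for this walk pays for the energy of each oscillation, which gives the bound in $X$. All choices are made continuously in $u_0$.

Several of these ideas have precedents. Stopped random walks across scales go back to Kahane \cite{Ka}. The walk is a discrete analogue of a manifold-valued martingale with prescribed terminal value. Such martingales were constructed under convexity assumptions by Kendall \cite{Ke}; see also the nonuniqueness example in \cite{JZ} and the concatenation of scalar martingales in \cite{SW}. Cascades from infinitely high frequencies were used by Coiculescu--Palasek \cite{CP} and Cheskidov--Dai--Palasek \cite{CDP} to prove nonuniqueness for the Navier--Stokes equations at critical regularity. Our use of partitions of unity follows Michael \cite{Mi}, and the obstruction in Theorem \ref{sharp} is of the kind found in motion planning \cite{F}.

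The paper is arranged as follows. Section 2 reviews the small data theory, and Section 3 proves compactness and stability lemmas. Section 4 constructs the oscillations, and Section 5 iterates them. Theorems \ref{main} and \ref{many} are proved in Section 6, and Theorem \ref{sharp} in Section 7.

\section{Review of the small data theory}

Constants depend only on $n$ and $N$ unless we indicate otherwise. We write $B_r=B_r(0)$ and
$$e(u)=|\nabla^2u|^2+|\nabla u|^4,\qquad E(u;\Omega,t)=\int_0^t\!\!\int_\Omega e(u).$$
Extend $\Pi$ from a small tubular neighborhood of $N$ to a smooth compactly supported map on $\R^l$. For $N$-valued maps, the equation (\ref{flow}) is equivalent to
$$(\partial_t+\Delta^2)u=\mathcal F[u]:=\Delta^2(\Pi(u))-D\Pi(u)\Delta^2u+\kappa D\Pi(u)\mathcal B[u].$$
The first two terms of $\mathcal F[u]$ add up to
$$\Delta\big(D^2\Pi(u)(\nabla u,\nabla u)\big)+2\nabla\cdot\big(\nabla(D\Pi(u))\Delta u\big)-\Delta(D\Pi(u))\Delta u.$$
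In the third term we move $D\Pi(u)$ inside the divergence. This gives $\mathcal F=\mathcal F_1+\nabla\cdot\mathcal F_2$. Here $\mathcal F_1$ is a sum of monomials of the types $(\nabla^2u)^2$, $\nabla^2u(\nabla u)^2$, $(\nabla u)^4$, and $\mathcal F_2$ is a sum of monomials of the types $\nabla^2u\nabla u$, $(\nabla u)^3$. The coefficients are $C_c^\infty$ functions of $u$. In particular,
\begin{equation}\label{growth}
|\mathcal F_1[u]|\le Ce(u),\qquad|\mathcal F_2[u]|\le C|\nabla u|\,e(u)^{1/2}.
\end{equation}

Let $g_t(x)=t^{-n/4}g_1(t^{-1/4}x)$ be the kernel of $e^{-t\Delta^2}$. The function $g_1$ is Schwartz and has integral one. Put $\mathbb Gf(t)=g_t*f$ and $\mathbb DF(t)=\int_0^tg_{t-s}*F(s)\,ds$. The following estimates are Lemmas 3.1, 4.1 and 4.2 of \cite{W}, in the numbering of the arXiv version.

\begin{Lemma}\label{linear}
Let $0<R\le\infty$ and $T=R^4$. For $f\in L^\infty(\R^n)$,
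$$\|\mathbb Gf\|_{X_T}\le C\|f\|_{L^\infty},\qquad[\mathbb Gf]_{X_T}\le C[f]_{\BMO_R}.$$
Moreover, $\|\mathbb D(F_1+\nabla\cdot F_2)\|_{X_T}\le C(\|F_1\|_{1,T}+\|F_2\|_{4/3,T})$, where
$$\|F\|_{s,T}=\sup_{0<t\le T}t^{1/s}\|F(t)\|_{L^\infty}+\sup_{x,\ r\le R}\Big(r^{-n}\int_0^{r^4}\!\!\int_{B_r(x)}|F|^s\Big)^{1/s}.$$
\end{Lemma}

The linear bound for the $L^4$ part of $[\mathbb Gf]_{X_T}$ comes from combining two estimates in the proof of \cite[Lemma 3.1]{W}. They are $|\nabla\mathbb Gf|^2\le Ct^{-1/2}[f]^2_{\BMO_R}$ and $\int_0^{r^4}\!\int_{B_r(x)}t^{-1/2}|\nabla\mathbb Gf|^2\le Cr^n[f]^2_{\BMO_R}$.

By Lemma \ref{linear} and H\"older's inequality, if $[u]_{X_T},[v]_{X_T}\le1$ then
\begin{equation}\label{nonlin}
\begin{split}
\|\mathbb D\mathcal F[u]\|_{X_T}&\le C[u]_{X_T}^2,\\
\|\mathbb D\mathcal F[u]-\mathbb D\mathcal F[v]\|_{X_T}&\le C([u]_{X_T}+[v]_{X_T})\|u-v\|_{X_T}.
\end{split}
\end{equation}
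Every solution satisfies
\begin{equation}\label{mild}
u=\mathbb Gu_0+\mathbb D\mathcal F[u],
\end{equation}
as one sees by applying Duhamel's formula from time $s>0$ and letting $s\downarrow0$.

\begin{Lemma}\label{trace}
Let $u_0\in\mathcal M$, and let $u\in X_T$ be an $\R^l$-valued map satisfying (\ref{mild}), with $[u]_{X_T}\le M$. Then $u$ is smooth for $t>0$,
\begin{equation}\label{smooth}
|\nabla^i\partial_t^ju|\le C_{i,j,M}\,t^{-i/4-j},
\end{equation}
and $u(t)\to u_0$ in $L^1_\loc$. If $T\ge1$, then for $r\ge1$ and $0<t\le1$,
\begin{equation}\label{tr}
\|u(t)-\mathbb Gu_0(t)\|_{L^1(B_r)}\le C_{M,r}\big(E(u;B_{2r},t)^{1/2}+t\big).
\end{equation}
\end{Lemma}

\proof
By scaling, it suffices to prove (\ref{smooth}) at $t=1$. The terms $\mathcal F_1,\mathcal F_2$ contain at most two derivatives of $u$ and are bounded for $\frac12\le t\le1$. Since $\|\nabla^ig_t\|_{L^1}\le C_it^{-i/4}$, Duhamel's formula started at a positive time gains any number less than three of spatial H\"older derivatives over $\mathcal F_1,\mathcal F_2$. Iteration bounds all spatial derivatives, and the equation bounds the time derivatives.

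For (\ref{tr}), split $\mathcal F_1,\mathcal F_2$ into their parts inside and outside $B_{2r}$. For $|x|\ge1$ we have $|g_s(x)|+|\nabla g_s(x)|\le Cs|x|^{-n-4}$. Also, $\mathcal F_1,\mathcal F_2$ are bounded in $L^1(B_1(x)\times(0,1))$ uniformly in $x$. So the outer parts contribute at most $C_{M,r}t$. By (\ref{growth}), the inner parts contribute at most
$$CE(u;B_{2r},t)+CM\int_0^t(t-s)^{-1/4}s^{-1/4}\int_{B_{2r}}e(u)^{1/2}\,dx\,ds.$$
The Cauchy--Schwarz inequality and $E(u;B_{2r},t)\le C_{M,r}$ give (\ref{tr}). After rescaling to $T\ge1$, (\ref{tr}) implies $u(t)\to u_0$ in $L^1_\loc$. \qed

We shall use the weight $\zeta(x)=\exp(-\sqrt{1+|x|^2})$, for which $|\nabla\zeta|+|\nabla^2\zeta|\le C\zeta$. Let $h$ be smooth and bounded together with its derivatives. Integration by parts gives $\int\zeta|\nabla h|^2\le C\int\zeta|h|(|\nabla^2h|+|h|)$, and then
\begin{align}
\int\zeta\,h\cdot\Delta^2h&\ge\frac12\int\zeta|\nabla^2h|^2-C\int\zeta|h|^2,\label{coer}\\
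\int\zeta|\nabla h|^4&\le C\|h\|_{L^\infty}^2\int\zeta\big(|\nabla^2h|^2+|h|^2\big).\label{gn}
\end{align}

The next lemma is Wang's theorem together with the estimates that its proof yields. We recall the argument.

\begin{Lemma}\label{small}
There are $\epsilon_0,\epsilon_1>0$ such that the following hold for $0<R\le\infty$ and $T=R^4$.
\begin{itemize}
\item[(a)] Two solutions on $(0,T]$ with the same datum coincide if both have $[\,\cdot\,]_{X_s}\le\epsilon_1$ for some $s\in(0,T]$.
\item[(b)] If $u_0\in\mathcal M$ and $[u_0]_{\BMO_R}\le\mu\le\epsilon_0$, there is a solution $u$ on $(0,T]$, the small solution, with
$$[u]_{X_T}\le C\mu\le\epsilon_1,\qquad\|u-\mathbb Gu_0\|_{X_T}\le C\mu^2.$$
\item[(c)] If $v_0$ is a second such datum, with small solution $v$, then
\begin{align*}
\|u-v\|_{X_T}&\le C\|u_0-v_0\|_{L^\infty},\\
\|(u-\mathbb Gu_0)-(v-\mathbb Gv_0)\|_{X_T}&\le C\mu\|u_0-v_0\|_{L^\infty}.
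\end{align*}
\end{itemize}
\end{Lemma}

\proof
In (a), the solutions agree on $(0,s]$ by (\ref{nonlin}) and (\ref{mild}). For $t_0\ge s$ their first and second derivatives are bounded. So their time shifts by $t_0$ have $X_{s'}$ seminorms $O(s'^{1/4})$ as $s'\to0$, uniformly in $t_0$. Agreement therefore propagates in steps of fixed length.

By (\ref{nonlin}), the right side of (\ref{mild}) is a contraction of $\{\|u-\mathbb Gu_0\|_{X_T}\le\mu\}$, and the fixed points obey the estimates in (b) and (c). In view of Lemma \ref{trace}, it remains to show that $u$ takes values in $N$.

For $r=t^{1/4}\le R$, a chain of overlapping balls shows that the average of $|u_0-(u_0)_{x,r}|$ over $B_r(y)$ is at most $C\mu(1+|x-y|/r)$. Hence $|\mathbb Gu_0(x,t)-(u_0)_{x,r}|\le C\mu$, and ${\rm dist}(u,N)\le C\mu$. The map $\rho=u-\Pi(u)$ is normal to $N$ at $\Pi(u)$, whereas
$$(\partial_t+\Delta^2)\rho=D\Pi(u)\big(\kappa\mathcal B[u]-\mathcal F[u]\big)$$
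is tangent there. Thus (\ref{coer}) gives $\frac d{dt}\int\zeta|\rho|^2\le C\int\zeta|\rho|^2$. Since $\int\zeta|\rho|^2\to0$ as $t\downarrow0$, we conclude that $\rho=0$. \qed

\section{Compactness and stability of solutions}

A bound in $X$ does not ensure that initial values pass to the limit. We also need to know that no energy concentrates at $t=0$. In the next two lemmas, $T_j=\infty$ and $R_j=\infty$ are allowed.

\begin{Lemma}\label{compact}
Let $u_j$ be solutions on $(0,T_j]$ with $T_j\to\infty$ and $\sup_j[u_j]_{X_{T_j}}<\infty$. Suppose that their data $f_j$ converge to $f$ in $L^1_\loc$ and that
\begin{equation}\label{tight}
\lim_{t\downarrow0}\limsup_{j\to\infty}E(u_j;B_r,t)=0\quad\text{for all }r\ge1.
\end{equation}
Then a subsequence converges locally to a global solution $u$ with datum $f$. Along it, $[u]_X\le\liminf[u_j]_{X_{T_j}}$, and $E(u_j;\Omega,t)\to E(u;\Omega,t)$ for bounded $\Omega$ and finite $t$.
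\end{Lemma}

\proof
By (\ref{smooth}), a subsequence converges in $C^\infty_\loc$ to a map $u$ that solves the equation and obeys the stated bound. With (\ref{tight}), this gives convergence of the energies. Next, $\mathbb Gf_j(s)-\mathbb Gf(s)\to0$ in $L^1(B_r)$ uniformly for $0<s\le1$. Hence (\ref{tr}) and (\ref{tight}) imply
$$\lim_{t\downarrow0}\limsup_{j\to\infty}\sup_{0<s\le t}\|u_j(s)-f\|_{L^1(B_r)}=0.$$
Therefore $u$ has datum $f$, and (\ref{conv}) holds. \qed

\begin{Lemma}\label{smallcont}
The following holds after decreasing $\epsilon_0$. Suppose $f_j\in\mathcal M$, $f_j\to f$ in $L^1_\loc$, and $[f_j]_{\BMO_{R_j}}\le\epsilon_0$ with $R_j\to\infty$. Then the small solutions with data $f_j$ satisfy (\ref{tight}) and converge locally to the global small solution with datum $f$.
\end{Lemma}

\proof
Let $u$ be the small solution with datum $f_j$, where $R_j\ge1$. Put $h=u-\mathbb Gf_j$, so that $|h|\le C\epsilon_0^2$ and $h$ has initial value zero. Write $\iint$ for the integral over $\R^n\times(0,t)$, $t\le1$. Test the equation of $h$ with $\zeta h$. By (\ref{growth}), (\ref{coer}) and Young's inequality,
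$$\iint\zeta|\nabla^2h|^2\le Ct+C\epsilon_0\iint\zeta e(u)+C\epsilon_0^{-3}\iint\zeta|\nabla h|^4.$$
By (\ref{gn}), the last term is at most $Ct+C\epsilon_0\iint\zeta|\nabla^2h|^2$. All these integrals are finite because $u,h\in X_1$. Absorbing, and using (\ref{gn}) again, we get $\iint\zeta e(h)\le Ct+C\epsilon_0\iint\zeta e(u)$. Since $e(u)\le8e(h)+8e(\mathbb Gf_j)$, it follows that
$$\iint\zeta e(u)\le Ct+C\iint\zeta e(\mathbb Gf_j).$$
Let $\varphi$ be a mollification of $f$. Then $e(\mathbb G\varphi)$ is bounded. Applying (\ref{coer}) and (\ref{gn}) to the linear solution $\mathbb G(f_j-\varphi)$, we obtain
$$\iint\zeta e(u)\le C_\varphi t+C\int\zeta|f_j-\varphi|^2.$$
Let $j\to\infty$, then $t\to0$, then $\varphi\to f$. This proves (\ref{tight}). Clearly $[f]_{\BMO}\le\epsilon_0$. Now Lemma \ref{compact} applies to every subsequence, and Lemma \ref{small}(a) identifies the limit. \qed

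Let $\BUC$ be the set of uniformly continuous maps $\R^n\to N$, with the uniform distance. Call a global solution $v$ with datum $v(0)=w\in\BUC$ {\it tame} if
$$\lim_{s\downarrow0}[v]_{X_s}=0\qquad\text{and}\qquad[v(T)]_{\BMO}<\epsilon_0\ \text{ for some }T\ge0.$$
By Lemma \ref{small}(a), $w$ has at most one tame solution. We denote it by $\mathcal Uw$, and we let $\mathcal T\subset\BUC$ be the set of data that have one. For $w\in\BUC$ we have $[w]_{\BMO_R}\to0$ as $R\to0$. Hence $\mathcal T$ contains every $w\in\BUC$ with $[w]_{\BMO}<\epsilon_0$, and $\mathcal Uw$ is then the small solution.

\begin{Lemma}\label{tame}
The set $\mathcal T$ is open in $\BUC$, and $\mathcal U:\mathcal T\to X$ is continuous. Moreover, suppose that $w\in\BUC$, $[w]_{\BMO_R}\le\epsilon_0$, and the small solution $u$ with datum $w$ has $u(s)\in\mathcal T$ for some $0<s<R^4$. Then $w\in\mathcal T$, $\mathcal Uw$ extends $u$, and $(\mathcal Uw)(s+\cdot)=\mathcal U(u(s))$.
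\end{Lemma}

\proof
Suppose $0=t_0<\dots<t_J$, $t_{i+1}<t_i+R_i^4$ and $R_J=\infty$. Then
\begin{equation}\label{glue}
\|h\|_X\le C'\sum_{i=0}^J\|h(t_i+\cdot)\|_{X_{R_i^4}},
\end{equation}
with $C'$ depending on the $t_i$ and $R_i$. Indeed, because the intervals overlap, each $t>0$ satisfies $c't\le t-t_i\le R_i^4$ for some $i$, with a fixed $c'>0$. This handles the pointwise terms. For the integral terms with $r>R_0$, cut $B_r(x)\times(0,r^4)$ at the times $t_i$. The $i$th piece is covered by $C(r/r_i)^n$ cylinders of radius $r_i=\min(r,R_i)$ based at time $t_i$. This proves (\ref{glue}).

Let $w\in\mathcal T$ and $v=\mathcal Uw$. Since $w$ is uniformly continuous and $v(t)$ is uniformly Lipschitz away from $t=0$, we can choose such $t_i,R_i$ with $[v(t_i)]_{\BMO_{R_i}}<\epsilon_0$ for all $i$. If $w'\in\BUC$ is close to $w$, apply Lemma \ref{small}(b),(c) successively at $t_0,\dots,t_J$. The pieces agree on overlaps by Lemma \ref{small}(a). By (\ref{glue}), they form a tame solution $v'$ with $\|v'-v\|_X\le C_w\|w'-w\|_{L^\infty}$. The last assertion follows by joining $u$ and $\mathcal U(u(s))$ in the same way. \qed

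\section{Periodic solutions and a Lyapunov function}

Let $Q=[0,1]^n$, and let $d$ be the geodesic distance on $N$, which is comparable to the Euclidean distance. For $\alpha=(\alpha_0,\dots,\alpha_l)\in\mathbb V:=(\R^l)^{l+1}$, $p\in N$ and $y\in\R^n$, put
$$\xi_\alpha(y)=\sqrt2\sum_{i=0}^l\alpha_i\cos(2\pi(i+1)y_1),\qquad
\phi(p,\alpha,y)=\exp_p\big(P(p)\xi_\alpha(y)\big).$$
We first correct the base point so that the flow carries this oscillation exactly to $p$.

\begin{Lemma}\label{cell}
There are $\epsilon_2,C_1>0$ and a continuous map $\Phi:N\times\{|\alpha|\le\epsilon_2\}\times\R^n\to N$, $\mathbb Z^n$-periodic in the last variable, such that
\begin{equation}\label{Phi}
d\big(\Phi(p,\alpha,y),\phi(p,\alpha,y)\big)\le C|\alpha|^2,
\end{equation}
and the global small solution $U_{p,\alpha}$ with datum $\Phi(p,\alpha,\cdot)$ satisfies
\begin{equation}\label{cellest}
E(U_{p,\alpha};Q,\infty)\le C_1|\alpha|^2,\qquad
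\|U_{p,\alpha}(t)-p\|_{L^\infty}\le Ct^{-1/4}\quad(t\ge1).
\end{equation}
\end{Lemma}

\proof
The map $\phi=\phi(p,\alpha,\cdot)$ is within $C|\alpha|$ of $p$. For small $\epsilon_2$ it has a global small solution $U$, which is periodic by uniqueness and has $[U]_X\le C|\alpha|$. Letting $r\to\infty$ in $E(U;B_r,r^4)\le C|\alpha|^2r^n$ and using periodicity, we get $E(U;Q,\infty)\le C_1|\alpha|^2$.

The oscillation of $U(t)$ is at most $C|\alpha|t^{-1/4}$. For $t\ge1$, compare $U(t+\cdot)$ with the constant solution $U(0,t)$ by Lemma \ref{small}(c). This gives $|U(y,t+s)-U(0,t)|\le C|\alpha|t^{-1/4}$ for all $y$ and $s\ge0$. So $U(t)$ converges uniformly, at the rate $Ct^{-1/4}$, to a point $\Psi_\alpha(p)\in N$. By Lemma \ref{small}(c), this point is continuous in $(p,\alpha)$.

Let $\bar\phi=\int_Q\phi\,dy$. Since $\mathbb G\phi(t)\to\bar\phi$ as $t\to\infty$,
$$\Psi_\alpha(p)-p=\lim_{t\to\infty}(U-\mathbb G\phi)(t)+(\bar\phi-p).$$
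Both terms on the right are bounded by $C|\alpha|^2$ and are Lipschitz in $p$ with constant $C|\alpha|$. For the first term this is Lemma \ref{small}(b),(c). The second is smooth in $(p,\alpha)$ and vanishes to second order at $\alpha=0$, because $\int_Q\xi_\alpha=0$.

For small $\epsilon_2$, the map $\Psi_\alpha:N\to N$ is therefore injective. Its image is open by invariance of domain, and closed by compactness. As $N$ is connected, $\Psi_\alpha$ is onto. The map $(p,\alpha)\mapsto(\Psi_\alpha(p),\alpha)$ is a continuous bijection of a compact metric space, so it has a continuous inverse. Set $\Phi(p,\alpha,y)=\phi(\Psi_\alpha^{-1}(p),\alpha,y)$. \qed

The next lemma chooses $\alpha$ so that, on average, the oscillation makes progress towards a given point $z$. The progress exceeds the energy spent.

\begin{Lemma}\label{lyap}
There are $A,\epsilon_3>0$ and continuous maps $W:N\times N\to[0,A]$ and $\beta:N\times N\to\mathbb V$ with the following properties. Both $W(p,z)$ and $|\beta(p,z)|$ are comparable to $d(p,z)$. If $0\le\gamma\le\epsilon_3$ and $\alpha=\gamma\beta(p,z)$, then $|\alpha|\le\epsilon_2$ and
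\begin{equation}\label{gain}
\int_QW(\Phi(p,\alpha,y),z)\,dy+(C_1+1)|\alpha|^2\le W(p,z).
\end{equation}
\end{Lemma}

\proof
Fix $r_0>0$ with $3r_0$ less than the injectivity radius of $N$. Fix a continuous $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,r_0]$ and $0$ on $[2r_0,\infty)$. Let $e_1,\dots,e_l$ be the standard basis of $\R^l$. With $s=d(p,z)$, define
$$\beta_0=\chi(s)\exp_p^{-1}z,\qquad\beta_i=(1-\chi(s))P(p)e_i\quad(1\le i\le l),$$
where $\beta_0=0$ for $s\ge2r_0$. Then $|\beta|^2=\chi^2s^2+m(1-\chi)^2$ is comparable to $s^2$.

If $p=z$, then $\alpha=0$ and (\ref{gain}) is trivial. Otherwise let $\nu\in T_pN$ be the unit initial velocity of a minimizing geodesic to $z$, and put $h(y)=\nu\cdot\xi_\alpha(y)$. Then
\begin{equation}\label{var}
|h|\le C|\alpha|,\qquad\int_Qh=0,\qquad\int_Qh^2=\gamma^2\big(\chi^2s^2+(1-\chi)^2\big)\ge\frac{|\alpha|^2}m.
\end{equation}
We claim that, for small $\epsilon_3$,
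\begin{equation}\label{dist}
d(\Phi(p,\alpha,y),z)\le s-h(y)+C_2|\alpha|^2.
\end{equation}
By (\ref{Phi}), it suffices to prove this for $\phi$. If $s\le r_0$, then $\xi_\alpha=h\nu$ and $|h|\le s$. So $\phi$ lies on the geodesic through $p$ and $z$, and $d(\phi,z)\le s-h$. If $s>r_0$, put $z'=\exp_p(r_0\nu)$, so that $d(\phi,z)\le d(\phi,z')+s-r_0$. On $\{|\xi|\le r_0/2\}$, the function $\xi\mapsto d(\exp_p\xi,z')$ is smooth with uniformly bounded Hessian. At $0$ it has value $r_0$ and gradient $-\nu$. Taylor's formula gives (\ref{dist}).

Let $K=6m(C_2+1)$, and decrease $\epsilon_3$ in terms of $K$. Since $e^x\ge1+x+x^2/3$ for $|x|\le1$, (\ref{var}) and (\ref{dist}) give
\begin{align*}
\int_Qe^{-Kd(\Phi,z)}\,dy&\ge e^{-Ks}\big(1-KC_2|\alpha|^2\big)\big(1+2K(C_2+1)|\alpha|^2\big)\\
&\ge e^{-Ks}\big(1+K|\alpha|^2\big).
\end{align*}
Thus (\ref{gain}) holds for $W=A(1-e^{-Kd})$ with $A=K^{-1}(C_1+1)e^{K\max d}$. \qed

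\section{The iteration}

We first show that a modulated fast oscillation is erased by the flow.

\begin{Lemma}\label{twoscale}
There is $\epsilon_4\in(0,\epsilon_2]$ with the following property. Let $w_j\to w$ in $\BUC$, with $w\in\mathcal T$. Let $0<\lambda_j\to0$, and let $a_j:\R^n\to\mathbb V$ be Lipschitz maps with $\lambda_j\|\nabla a_j\|_{L^\infty}\to0$ and $|a_j|\le\mu$, where $0<\mu\le\epsilon_4$. Put
$$\tilde w_j(x)=\Phi(w_j(x),a_j(x),x/\lambda_j).$$
Then $\tilde w_j\in\mathcal T$ for large $j$. There are $R\in(0,1)$ and $0<s_j\to0$ such that $\tilde v_j=\mathcal U\tilde w_j$ satisfies, for large $j$,
\begin{gather}
[\tilde v_j]_{X_{R^4}}\le C\mu,\label{ts1}\\
\|\tilde v_j(s_j+\cdot)-\mathcal Uw\|_X=o(1),\label{ts2}\\
E(\tilde v_j;B,s_j)\le C_1\int_B|a_j|^2+o(1)|B|.\label{ts3}
\end{gather}
The last estimate is uniform over all balls $B$ of radius at least $R$.
\end{Lemma}

\proof
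Choose $R<1$ with $[w]_{\BMO_R}\le\mu$. For large $j$ we have $|\tilde w_j-w|\le C\mu$, so $[\tilde w_j]_{\BMO_R}\le C\mu\le\epsilon_0$. Let $\tilde v_j$ be the small solution on $(0,R^4]$. It satisfies (\ref{ts1}).

Take any points $x_j\in\lambda_j\mathbb Z^n$. Every subsequence has a further subsequence along which $w(x_j)\to p$ and $a_j(x_j)\to\alpha$ for some $p,\alpha$. The maps $\tilde v_j(x_j+\lambda_jy,\lambda_j^4t)$ are the small solutions with data
$$\Phi\big(w_j(x_j+\lambda_jy),a_j(x_j+\lambda_jy),y\big).$$
These data have $\BMO_{R/\lambda_j}$ seminorm at most $\epsilon_0$ and converge locally uniformly to $\Phi(p,\alpha,y)$. By Lemmas \ref{smallcont} and \ref{compact}, the rescaled solutions converge locally to $U_{p,\alpha}$, and their energies on $Q\times(0,S)$ converge for each fixed $S\ge1$. The points $x_j$ were arbitrary, so (\ref{cellest}) yields
\begin{gather*}
\limsup_{j\to\infty}\|\tilde v_j(\lambda_j^4S)-w\|_{L^\infty}\le CS^{-1/4},\\
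\limsup_{j\to\infty}\ \sup_{Q'}\frac1{|Q'|}\Big(E(\tilde v_j;Q',\lambda_j^4S)-C_1\int_{Q'}|a_j|^2\Big)\le0,
\end{gather*}
where $Q'$ runs over the cubes $x+\lambda_jQ$ with $x\in\lambda_j\mathbb Z^n$.

By a diagonal argument, choose $S_j\to\infty$ so slowly that $s_j=\lambda_j^4S_j\to0$, $\tilde v_j(s_j)\to w$ uniformly, and the second inequality holds with $S_j$ in place of $S$. Lemma \ref{tame} now gives $\tilde w_j\in\mathcal T$ and (\ref{ts2}). To obtain (\ref{ts3}), sum over the cubes that meet $B$. Their union exceeds $B$ by a set of measure at most $C\lambda_j|B|/R$. \qed

Let $\mathcal Z=\mathcal T\times\mathcal M\times(0,1]$, with the uniform topology on $\mathcal T$ and the $L^1_\loc$ topology on $\mathcal M$. This space is metrizable. Let $\eta_r$ be a standard nonnegative mollifier supported in $B_r$. The next lemma is one step of the iteration.

\begin{Lemma}\label{step}
There is $c_*>0$ such that for each integer $k\ge0$ there is a continuous map $\Gamma_k:\mathcal Z\to\mathcal T$ with the following properties. Given $(w,f,\delta)\in\mathcal Z$, put
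$$\sigma=2^{-k-2}\delta,\qquad\gamma=\frac{c_*\delta}{\sqrt{k+1}},\qquad b=\gamma\,{\bf1}_{B_{k+1}}\beta(w,f),$$
and let $\tilde w=\Gamma_k(w,f,\delta)$, $v=\mathcal Uw$, $\tilde v=\mathcal U\tilde w$. Then:
\begin{itemize}
\item[(a)] $|\tilde v-v|\le\sigma$ on $\R^n\times[\sigma,\infty)$.
\item[(b)] $\Theta_T(\tilde v)\le\max\{\Theta_T(v),\frac{\delta}{2\sqrt{k+1}}\}+\sigma$ for all $0<T\le\infty$.
\item[(c)] For every ball $B$ of radius $r$, either $r<1$ and $E(\tilde v;B,r^4)\le|B|$, or for all $0<t\le r^4$,
\begin{equation}\label{budget}
E(\tilde v;B,t)+\int_B\big(W(\tilde w,f)+|b|^2\big)\le E(v;B,t)+\int_BW(w,f)+\sigma|B|.
\end{equation}
\end{itemize}
\end{Lemma}

\proof
Fix $k$, and take $c_*\le\epsilon_3$. For $0<\lambda\le1$ put
$$a=\eta_{\sqrt\lambda}*b,\qquad\Gamma^\lambda(w,f,\delta)(x)=\Phi(w(x),a(x),x/\lambda).$$
The map $b$ depends continuously in $L^1$ on $(w,f,\delta)$. Hence $a$ depends continuously in the uniform norm on $(w,f,\delta,\lambda)$. Outside $B_{k+2}$ we have $a=0$ and $\Gamma^\lambda=w$. It follows that $\Gamma^\lambda(w,f,\delta)\in\BUC$ is jointly continuous in all four variables.

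\medskip
\noindent{\bf Claim}. {\it If $(w_j,f_j,\delta_j)\to(w,f,\delta)$ in $\mathcal Z$ and $\lambda_j\to0$, then for large $j$ the map $\tilde w_j=\Gamma^{\lambda_j}(w_j,f_j,\delta_j)$ belongs to $\mathcal T$ and satisfies (a)--(c) for the triple $(w_j,f_j,\delta_j)$.}

\medskip
We attach the index $j$ to all quantities formed from the $j$th triple. Then $\sigma_j\to\sigma>0$ and $\gamma_j\to\gamma>0$, and both $b_j$ and $a_j$ tend to $b$ in $L^2(\R^n)$. For large $j$ we have $|a_j|\le C\gamma$ and $|\nabla a_j|\le C\lambda_j^{-1/2}$. If $c_*$ is small, Lemma \ref{twoscale} applies with $\mu=C\gamma$. We fix $c_*$, depending only on $n$ and $N$, so small that (\ref{ts1}) implies
\begin{equation}\label{short}
\Theta_{R^4}(\tilde v_j)\le\frac{\delta_j}{2\sqrt{k+1}},\qquad E(\tilde v_j;B,r^4)\le|B|\ \text{ if $B$ has radius }r\le R.
\end{equation}
Put $h_j=\tilde v_j(s_j+\cdot)$. By (\ref{ts2}) and Lemma \ref{tame}, both $h_j$ and $v_j$ tend to $v$ in $X$.

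For $t\ge\sigma/2$, (\ref{smooth}) gives $|v(t-s_j)-v(t)|\le C_vs_j/\sigma$. So $\tilde v_j-v_j\to0$ uniformly for these $t$, which proves (a). Uniformly for $t>R^4$ we have
$$\sum_{i=1}^2t^{i/4}\|\nabla^i\tilde v_j(t)\|_{L^\infty}\le\Big(\frac t{t-s_j}\Big)^{1/2}\Theta_t(h_j)\le\Theta_t(v_j)+o(1).$$
Together with (\ref{short}), this proves (b).

For $r\le R$, (c) follows from (\ref{short}). Let $r>R$ and $t\le r^4$. We have $E(\tilde v_j;B,t)\le E(\tilde v_j;B,s_j)+E(h_j;B,t)$. Hence (\ref{ts3}) and $\|h_j-v_j\|_X\to0$ give
\begin{equation}\label{cost}
E(\tilde v_j;B,t)\le E(v_j;B,t)+C_1\int_B|b|^2+o(1)|B|,
\end{equation}
uniformly in $B$ and $t$. Next consider
\begin{align*}
D_j&=W(\tilde w_j,f_j)-W(w_j,f_j),\\
H(x,y)&=W\big(\Phi(w(x),b(x),y),f(x)\big)-W(w(x),f(x)).
\end{align*}
These functions are bounded and vanish for $x\notin B_{k+2}$. By uniform continuity of $W$ and $\Phi$, $D_j-H(x,x/\lambda_j)\to0$ in $L^1(\R^n)$. The function $H$ lies in $L^1(\R^n;C(\R^n/\mathbb Z^n))$, so it can be approximated in that space by finite sums of products $H_1(x)H_2(y)$. The Riemann--Lebesgue lemma therefore shows that $D_j$ converges weak-$*$ in $L^\infty$ to $\int_QH(\cdot,y)\,dy$. By (\ref{gain}), this limit is at most $-(C_1+1)|b|^2$.

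As $B$ runs over all balls, the functions ${\bf1}_{B\cap B_{k+2}}$ form a precompact subset of $L^1$. Consequently, uniformly in $B$,
$$\int_BD_j\le-(C_1+1)\int_B|b|^2+o(1).$$
Add this to (\ref{cost}), and use $b_j\to b$ in $L^2$ and $|B|\ge|B_R|$. We obtain (\ref{budget}) for large $j$, and the Claim is proved.

By the Claim, $\mathcal Z$ is covered by open sets $O_i$, each with a number $\lambda^i\in(0,1]$ such that $\Gamma^\lambda$ lies in $\mathcal T$ and satisfies (a)--(c) on $O_i$ for all $0<\lambda\le\lambda^i$. Take a locally finite continuous partition of unity $\psi_i$ subordinate to this cover, and put $\lambda=\sum_i\psi_i\lambda^i$. This is a continuous positive function on $\mathcal Z$. At each point it is at most $\lambda^i$ for some $O_i$ containing that point. Thus $\Gamma_k=\Gamma^\lambda$ has the required properties. \qed

We now pass to the limit.

\begin{Lemma}\label{limit}
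To each $(w,f,\delta)\in\mathcal Z$ one can assign a global solution $u=\Sigma(w,f,\delta)$ with datum $f$, continuously for local convergence, so that with $v=\mathcal Uw$,
\begin{gather}
[u]_X\le C(1+[v]_X)^2,\qquad\Theta_\infty(u)\le\Theta_\infty(v)+\delta,\qquad\lim_{T\downarrow0}\Theta_T(u)=0,\label{l1}\\
|u-v|\le\delta\quad\text{on }\R^n\times[\delta,\infty),\label{l2}\\
E(u;B_r,t)\le E(v;B_r,t)+\int_{B_r}W(w,f)+\delta|B_r|\qquad(r\ge1,\ t\le1).\label{l3}
\end{gather}
\end{Lemma}

\proof
Put $w_0=w$, $w_{k+1}=\Gamma_k(w_k,f,\delta)$ and $v_k=\mathcal Uw_k$. Let $b_k$ be the map $b$ used at step $k$. Each $w_k\in\BUC$ and each $v_k\in X$ depends continuously on $(w,f,\delta)$.

\medskip
\noindent{\it Step 1. Uniform bounds.} For $i\ge k$, Lemma \ref{step}(a),(b) give
\begin{equation}\label{cauchy}
|v_i-v_k|\le2^{-k}\delta\ \text{ for }t\ge2^{-k}\delta,\qquad
\Theta_T(v_i)\le\Theta_T(v_k)+\frac\delta{\sqrt{k+1}}.
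\end{equation}
Define
$$\Lambda_k=\sup_{B=B_r(x)}\frac1{|B|}\Big(E(v_k;B,r^4)+\int_BW(w_k,f)\Big).$$
Since $W\le A$, Lemma \ref{step}(c) gives $\Lambda_{k+1}\le\max\{1+A,\ \Lambda_k+2^{-k-2}\}$. Hence $\Lambda_k\le\Lambda_0+A+2\le C(1+[v]_X)^4$. Together with (\ref{cauchy}), this yields $[v_k]_X\le C(1+[v]_X)^2$ for all $k$.

\medskip
\noindent{\it Step 2. Convergence of the data.} Fix $B=B_r$ with $r\ge1$, and put $I_k=\int_BW(w_k,f)$. Summing (\ref{budget}), we get for $i>k$ and $t\le1$
\begin{equation}\label{sum}
E(v_i;B,t)+I_i+\sum_{j=k}^{i-1}\int_B|b_j|^2\le E(v_k;B,t)+I_k+2^{-k}\delta|B|.
\end{equation}
Letting $t\to0$ shows that $I_i\le I_k+2^{-k}|B|$ and $\sum_j\int_B|b_j|^2<\infty$. For $j\ge r$ we have $|b_j|^2\ge c\delta^2(j+1)^{-1}W(w_j,f)^2$ on $B$. Hence $\sum_jI_j^2/(j+1)<\infty$, which forces $\liminf I_j=0$. The inequality $I_i\le I_k+2^{-k}|B|$ then gives $I_k\to0$. Thus $w_k\to f$ in $L^1_\loc$.

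\medskip
\noindent{\it Step 3. The limit.} By (\ref{sum}),
$$\lim_{t\downarrow0}\limsup_{i\to\infty}E(v_i;B,t)\le I_k+2^{-k}|B|$$
for every $k$. So $(v_i)$ satisfies (\ref{tight}). By Lemma \ref{compact} and (\ref{cauchy}), $v_i$ converges locally to a global solution $u$ with datum $f$. The inequalities (\ref{cauchy}) hold with $u$ in place of $v_i$, and
\begin{equation}\label{tail}
E(u;B,t)\le E(v_k;B,t)+I_k+2^{-k}\delta|B|.
\end{equation}
Since each $v_k$ is tame, (\ref{cauchy}) gives $\Theta_T(u)\to0$ as $T\to0$. The rest of (\ref{l1})--(\ref{l3}) follows from Step 1 and the case $k=0$.

\medskip
\noindent{\it Step 4. Continuity.} Let $(w^j,f^j,\delta^j)\to(w,f,\delta)$, and mark the corresponding objects by the superscript $j$. For fixed $k$ we have $v_k^j\to v_k$ in $X$ and $I_k^j\to I_k$. By (\ref{cauchy}), $u^j\to u$ uniformly on $\R^n\times[t_0,\infty)$ for each $t_0>0$. By (\ref{tail}),
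$$\lim_{t\downarrow0}\limsup_{j\to\infty}E(u^j;B,t)\le I_k+2^{-k}|B|$$
for every $k$, so $(u^j)$ satisfies (\ref{tight}). It is bounded in $X$ by (\ref{l1}). Applying Lemma \ref{compact} to arbitrary subsequences, we conclude that $u^j\to u$ locally. \qed

\section{Proof of Theorems \ref{main} and \ref{many}}

\noindent{\bf Proof of Theorem \ref{main}}. We start the iteration from a mollification of $u_0$, taken at a scale above which $u_0$ has small mean oscillation. Let $\epsilon\in(0,\epsilon_0/2)$ be small, and fix $p_0\in N$. For $1\le q<\infty$, H\"older's inequality gives
\begin{equation}\label{osc}
|\omega(f,r)-\omega(f',r)|\le Cr^{-n/q}\|f-f'\|_{L^q(\R^n)}.
\end{equation}
Hence $\omega_\infty(f):=\limsup_{r\to\infty}\omega(f,r)$ has the same value for any two maps at finite $L^q$ distance. We may therefore define $\mathcal S$ and verify (iii) separately in the following two cases.

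\medskip
\noindent{\it Case 1: $\omega_\infty(u_0)>\epsilon$.} Put $\mathcal Su_0=\Sigma(p_0,u_0,1)$. By (\ref{l1}), $[\mathcal Su_0]_X\le C\le C\epsilon^{-1}[u_0]_{\BMO}$. Assertion (ii) is void in this case, and (iii) follows from Lemma \ref{limit}.

\medskip
\noindent{\it Case 2: $\omega_\infty(u_0)\le\epsilon$.} Let $\psi$ be the continuous function that is $0$ on $[0,2\epsilon]$, is $1$ on $[3\epsilon,\infty)$, and is affine in between. Define
$$\tau=\tau(u_0)=\sup_{r>0}r\,\psi(\omega(u_0,r)).$$
This number is finite. It vanishes exactly when $[u_0]_{\BMO}\le2\epsilon$, and $\omega(u_0,r)\le3\epsilon$ for all $r>\tau$. If $\tau=0$, let $\mathcal Su_0$ be the small solution. This gives (ii), and (i) for these data.

If $\tau>0$, put $\bar u=\eta_\tau*u_0$. Since $\omega(u_0,2\tau)\le3\epsilon$,
$$|\bar u(x)-(u_0)_{x,2\tau}|+\tau|\nabla\bar u(x)|+{\rm dist}\big((u_0)_{x,2\tau},N\big)\le C\epsilon.$$
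The gradient bound gives $\omega(\bar u,r)\le C\epsilon$ for $r\le\tau$. For $r>\tau$ we have $\omega(\bar u,r)\le\omega(u_0,r)\le3\epsilon$, because $\bar u$ is an average of translates of $u_0$. For small $\epsilon$, the map $w=\Pi(\bar u)$ is therefore $N$-valued and Lipschitz, with $[w]_{\BMO}\le C\epsilon<\epsilon_0$. Thus $w\in\mathcal T$ and $[\mathcal Uw]_X\le\epsilon_1$. Set
$$\mathcal Su_0=\Sigma(w,u_0,\min\{\tau,1\}).$$
Since $[u_0]_{\BMO}>2\epsilon$, (i) follows from (\ref{l1}).

It remains to prove (iii). Let $\|u_{0,j}-u_0\|_{L^q}\to0$ and $\tau_j=\tau(u_{0,j})$. We first show that $\tau_j\to\tau$. By (\ref{osc}) and $\omega_\infty(u_0)\le\epsilon$, there is $r_1$ such that $\psi(\omega(u_{0,j},r))=\psi(\omega(u_0,r))=0$ for $r\ge r_1$ and all large $j$. For each $s>0$, the functions $r\psi(\omega(u_{0,j},r))$ converge uniformly on $[s,r_1]$ by (\ref{osc}), and they are at most $s$ on $(0,s]$. Hence $\tau_j\to\tau$. Whenever $\tau_j>0$, write $w_j=\Pi(\eta_{\tau_j}*u_{0,j})$.

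If $\tau>0$, then $w_j\to w$ uniformly, since
$$\|\eta_{\tau_j}*u_{0,j}-\eta_\tau*u_0\|_{L^\infty}\le C\tau_j^{-n/q}\|u_{0,j}-u_0\|_{L^q}+C\|\eta_{\tau_j}-\eta_\tau\|_{L^1}.$$
So (iii) follows from the continuity of $\Sigma$.

If $\tau=0$, Lemma \ref{smallcont} handles the indices with $\tau_j=0$. We may thus assume $0<\tau_j\le1$ for all $j$. Then $w_j\to u_0$ in $L^1_\loc$. By Lemma \ref{smallcont}, the solutions $\mathcal Uw_j$ satisfy (\ref{tight}) and converge locally to $\mathcal Su_0$. By (\ref{l2}), $\mathcal Su_{0,j}\to\mathcal Su_0$ pointwise for $t>0$. By (\ref{l3}),
$$E(\mathcal Su_{0,j};B_r,t)\le E(\mathcal Uw_j;B_r,t)+\int_{B_r}W(w_j,u_{0,j})+\tau_j|B_r|,$$
and the last two terms tend to zero. So $(\mathcal Su_{0,j})$ satisfies (\ref{tight}), and it is bounded in $X$ by (i). Lemma \ref{compact}, applied to arbitrary subsequences, completes the proof. \qed

\noindent{\bf Proof of Theorem \ref{many}}. Constant maps belong to $\mathcal T$, and $\mathcal Up\equiv p$. Take $u=\Sigma(p,u_0,\delta)$. The estimates and the continuity are given by Lemma \ref{limit}.

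Fix $u_0,x_0,t_0$. The maps $p\mapsto\Sigma(p,u_0,\delta)(x_0,t_0)$ form a continuous family of self-maps of $N$. By (\ref{l2}), they converge uniformly to the identity as $\delta\to0$. Each of them therefore has degree one modulo $2$, and is onto. \qed

\section{Proof of Theorem \ref{sharp}}

Since $H_m(N;\mathbb Z_2)\ne0$, the identity of $N$ is not homotopic to a constant. In both parts we show that continuity would provide such a homotopy. Fix $p_0\in N$.

\medskip
(i) Let $f_p$ equal $p$ on $B_1$ and $p_0$ elsewhere, and put $u^p=\mathcal Sf_p$. Suppose that $p\mapsto u^p$ is continuous into $L^\infty(B_2\times(0,T])$. Choose $\sigma>0$ such that any two continuous maps $N\to N$ at uniform distance at most $3\sigma$ are homotopic. By compactness, there are $p_1,\dots,p_J$ such that every $p\in N$ satisfies
$$|p-p_i|\le\sigma,\qquad\|u^p-u^{p_i}\|_{L^\infty(B_2\times(0,T])}\le\sigma$$
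for some $1\le i\le J$. The finitely many solutions $u^{p_i}$ attain their data in $L^1(B_2)$. Hence, for some small $t>0$, there are $x'\in B_1$ and $x''\in B_2\setminus B_1$ with
$$\sum_{i=1}^J|u^{p_i}(x',t)-p_i|\le\sigma,\qquad\sum_{i=1}^J|u^{p_i}(x'',t)-p_0|\le\sigma.$$
So $p\mapsto u^p(x',t)$ is homotopic to the identity, and $p\mapsto u^p(x'',t)$ is homotopic to a constant. Moving $x$ along the segment from $x'$ to $x''$ gives a homotopy between these two maps, a contradiction.

\medskip
(ii) For $p\in N$ and $s\in[0,1]$, let $f_{p,s}(x)=p_0$ if the fractional part of $x_1$ is less than $s$, and $f_{p,s}(x)=p$ otherwise. These maps are periodic and depend continuously on $(p,s)$ in $L^1_\loc$. Moreover, $f_{p,0}\equiv p$ and $f_{p,1}\equiv p_0$. If the map in (ii) were continuous on periodic data, then $(p,s)\mapsto\mathcal Sf_{p,s}(0,T)$ would be a homotopy from the identity to the constant $p_0$. This contradiction finishes the proof. \qed

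\end{document}
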